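# Counting the factors of critical groups by one rank recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Gaetz counted the invariant factors of the critical group of any representation of $A\wr S_n$ obtained from the trivial one by repeated induction and restriction. We give a short proof of their theorem from a two-case recursion for the dimension of a kernel. An integral version of the recursion gives their formula for the generalized permutation representation without Shah's theorem, and proves the open case of their closing conjecture.

## 1. Introduction

Let $A$ be an abelian group of order $r$, and let $R_n$ be the complex representation ring of $G_n=A\wr S_n$. Put $R_n=0$ for $n<0$. The irreducible representations form a basis of $R_n$, indexed by $r$-tuples of partitions with $n$ boxes in all. Let $p_n$ be their number, so that
$$\sum_n p_nx^n=\prod_{i\ge1}(1-x^i)^{-r},$$
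and put $\delta_n=p_n-p_{n-1}$.

Let $U:R_n\to R_{n+1}$ be induction and $D:R_n\to R_{n-1}$ restriction. By the branching rule, $U$ adds a box in all possible ways and $D$ removes one in all possible ways. They are the up and down maps of the differential poset $Y^r$ [Ok, St]. In particular they are transposes of each other, and
$$DU-UD=r. \tag{1}$$
The only other representation theory we need is the projection formula $\operatorname{Ind}\operatorname{Res}W\cong W\otimes\operatorname{Ind}\mathbf 1$.

Let $w$ be a word with $k$ letters $U$ and $k$ letters $D$, where $k\ge1$. Applying $w$ to the trivial representation of $G_n$ gives a representation $V=V(w)_n$. Let $C(w)_n:R_n\to R_n$ be multiplication by $\dim V-V$. For faithful $V$ its cokernel is $\mathbb Z\oplus K(V)$, where $K(V)$ is the *critical group* of Benkart, Klivans and Reiner [BKR].

The main theorem of Agarwal and Gaetz is the following.

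**Theorem 1** ([AG, Theorem 5.1]). *If $r\ge2$, the Smith normal form of $C(w)_n$ has exactly $p_{n-k}$ entries equal to $1$.*

They assume $k\le n$, which we do not need. The empty word gives the zero matrix and is tacitly excluded there too.

### Previous work

The only earlier proof I know is the one in [AG]. It has four parts.

1. For $w=U^kD^k$, a lower bound comes from a submatrix that is unitriangular in a lexicographic order on tuples of partitions.
2. For the same word, an upper bound comes from identifying eigenvalues with character values and applying Gaetz's theorem on subgroups of critical groups [Ga]. That theorem rests on one of Lorenzini [Lo].
3. A general word is expanded as $\sum c_iU^iD^i$, and the positions of the triangular submatrices for different $i$ are compared.
4. The upper bound is transferred to $w$ by showing that all large minors are divisible by $r$.

The other explicit result of [AG] is a formula for $K(V(UD)_n)$. It depends on the Miller–Reiner conjecture [MR] that $UD+t$ has a Smith form over $\mathbb Z[t]$. That conjecture was proved for $Y$ by Cai and Stanley [CS], and for $Y^r$ by Shah [Sh] and, in unpublished work, by Nie.

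### What is new

**Section 2 is a complete proof of Theorem 1.** One recursion computes the rank of $C(w)_n$ modulo every prime, and so gives both bounds at once. The proof uses no minors, no lexicographic order, no special case $U^kD^k$, no eigenvalues or character values, and no theorem about critical groups. It also gives the exact count for $r=1$, where [AG] gives only bounds for general words.

From [AG] I keep the idea of looking at divisibility by $r$. The recursion is an instance of the classical comparison of $AB$ with $BA$ [Fl]. Stanley [St] used that comparison to find the spectrum of $UD$, and Shah's proof is also an induction on the rank. Step 1 below is a known fact [MR, Sh], which we reprove.

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves the formula for $K(V(UD)_n)$ without [CS] or [Sh], and proves [AG, Conjecture 5.7] for all $r\ge2$. Section 4 shows that Step 1 does not follow from (1). The example there also disproves the Miller–Reiner conjecture for general differential posets.

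## 2. Proof of Theorem 1

**Step 1. Over any field, $U$ is injective and $D$ is surjective.**

Given $x\ne0$, choose $\lambda$ in its support with the first row of the first partition as long as possible. Add a box to that row to get $\mu$. Removing any other box from $\mu$ leaves that row too long for the result to lie in the support of $x$. So the coefficient of $\mu$ in $Ux$ is $x_\lambda\neq0$. Thus $U$ is injective, and its transpose $D$ is surjective.

**Step 2. $C(w)_n$ is a polynomial in one operator.**

Define $L$ on $\bigoplus_n R_n$ by $L=rn-UD$ on $R_n$. By (1),
$$UD=rn-L,\qquad DU=r(n+1)-L\qquad\text{on }R_n. \tag{2}$$
Hence $LU=r(n+1)U-UDU=UL$ on $R_n$. Transposing gives $DL=LD$.

The word $w$ contains an adjacent pair $UD$ or $DU$. Replace it using (2), move the resulting factor to the front, and repeat. This gives integers $m_1,\dots,m_k$ with
$$w=\prod_{i=1}^k(rm_i-L)\qquad\text{on }R_n.$$

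By the projection formula, $UD$ acts on $R_n$ as multiplication by a representation of dimension $rn$. So $L$ is multiplication by an element of dimension $0$. Therefore $w$ is multiplication by an element of dimension $\prod_i rm_i$, and this element must be $w(\mathbf 1)=V$. Thus
$$C(w)_n=g(L),\qquad g(t)=\prod_{i=1}^k rm_i-\prod_{i=1}^k(rm_i-t). \tag{3}$$
The polynomial $g$ has leading term $\pm t^k$, and $g\equiv\pm t^k \pmod r$.

**Step 3. The recursion.**

Fix a field $F$. For nonzero $f\in F[t]$, let $N_n(f)$ be the dimension of the kernel of $f(L)$ on $R_n\otimes F$. We claim that
$$N_n(f)=\begin{cases}\delta_n+N_{n-1}\big(f/(rn-t)\big)&\text{if }f(rn)=0,\\[2pt] N_{n-1}(f)&\text{if }f(rn)\ne0.\end{cases} \tag{4}$$

Write $f=c+(rn-t)h$, where $c=f(rn)$. By (2),
$$f(L)=c+U\,h(L)\,D\qquad\text{on }R_n\otimes F.$$
If $c=0$, Step 1 shows that this map has the same rank as $h(L)$ on $R_{n-1}\otimes F$. That is the first case. If $c\ne0$, the kernel of $f(L)$ lies in the image of $U$. Since $U$ is injective and commutes with $f(L)$, it identifies the kernels in degrees $n-1$ and $n$. That is the second case.

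**Step 4. Counting.**

The rank of an integer matrix modulo a prime $\ell$ is the number of its Smith entries not divisible by $\ell$. Each Smith entry divides the next, so the number of ones is the least of these ranks. We must therefore show that the largest value of $N_n(g)$, over all fields $\mathbb F_\ell$, is $p_n-p_{n-k}$.

Take a prime $\ell\mid r$. Then $g=\pm t^k$ over $\mathbb F_\ell$, and the first case of (4) applies $k$ times in a row:
$$N_n(g)=\delta_n+\delta_{n-1}+\dots+\delta_{n-k+1}=p_n-p_{n-k}.$$

For any prime, (4) writes $N_n(g)$ as a sum of at most $k$ numbers $\delta_j$ with distinct indices $j\le n$. No such sum exceeds the one above, because $\delta_j$ is nonnegative and nondecreasing in $j$. Indeed,
$$\sum_j(\delta_j-\delta_{j-1})x^j=(1-x)^{2-r}\prod_{i\ge2}(1-x^i)^{-r}$$
has nonnegative coefficients when $r\ge2$. ∎

### Two remarks

**The case $r=1$.** Steps 1–3 hold for every $r\geq 1$, so (3) and (4) always determine the number of ones. For example, take $r=1$, $n=7$ and $w=(UD)^2$. Then
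$$g=t(14-t),\qquad(\delta_0,\dots,\delta_7)=(1,0,1,1,2,2,4,4).$$
For $\ell=2,3,5,7,11$ the recursion gives $N_7(g)=6,6,4,5,2$, and for larger primes it gives $1$. So there are $15-6=9$ ones. This explains the value computed in [AG, Example 5.4].

**Other towers.** An *$r$-differential tower* is a chain of finite groups $1=G_0\le G_1\le\cdots$ with multiplicity-free restriction that satisfies (1). Applying (1) to $\mathbf 1$ and taking dimensions gives $[G_n:G_{n-1}]=rn$. So Step 2 holds in any such tower.

Suppose also that restriction is surjective over $\mathbb Z$. Then Steps 1 and 3 hold. For $r\ge2$ and $\ell\mid r$, the recursion gives $\delta_{n-j}=N_n(t^{j+1})-N_n(t^j)$. These differences are nonincreasing in $j$, as they are for the powers of any linear operator. So Step 4 holds too, and Theorem 1 extends to all such towers.

## 3. The same recursion over the integers

Every finitely generated abelian group can be written uniquely as $\bigoplus_{i\ge1}\mathbb Z/q_i$, where $q_i\ge0$, $q_{i+1}\mid q_i$, and $q_i=1$ for large $i$. Call $(q_i)$ its *invariants*.

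**Lemma.** *Let $M',M$ be free abelian groups of finite rank. Let $\alpha:M'\to M$ be injective with free cokernel of rank $m$, let $\beta:M\to M'$ be surjective, and let $d\ge1$. Let $(q_i)$ and $(q_i')$ be the invariants of $\operatorname{coker}(d-\alpha\beta)$ and $\operatorname{coker}(d-\beta\alpha)$. Then*
$$q_i=dq_i'\quad(i\le m),\qquad q_i=q_i'\quad(i>m).$$

*Proof.* Put $C=d-\alpha\beta$ and $Q=M/CM$. Since $\beta$ is surjective,
$$dM+CM=dM+\alpha M'=\alpha M'+CM.$$
So $Q/dQ\cong(\mathbb Z/d)^m$, and $\alpha$ induces a surjection $M'\to dQ$.

The kernel of this surjection contains $(d-\beta\alpha)M'$, because $C\alpha=\alpha(d-\beta\alpha)$. Conversely, suppose $\alpha y=Cx$. Then $dx\in\alpha M'$, so $x=\alpha z$ for some $z$, and hence $y=(d-\beta\alpha)z$. Thus $dQ\cong\operatorname{coker}(d-\beta\alpha)$.

The invariants of $Q/dQ$ are $\gcd(q_i,d)$. So this gcd is $d$ for $i\le m$ and $1$ for $i>m$. The invariants of $dQ$ are $q_i/\gcd(q_i,d)$, so these equal $q_i'$. ∎

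By Step 1, $U^k:R_{n-k}\to R_n$ is injective modulo every prime, so all its Smith entries are $1$. The Lemma therefore applies to $\alpha=U^k$ and its transpose $\beta=D^k$, with $m=p_n-p_{n-k}$.

**Theorem 2** (containing [AG, Theorem 4.4]). *Consider an $r$-differential tower, $r\geq 1$, that satisfies one of the following conditions:*

*(a) restriction is surjective, as it is for $A\wr S_n$;*

*(b) the Miller–Reiner conjecture holds for its poset.*

*Then for $n\geq1$,*
$$K\big(\operatorname{Ind}_{G_{n-1}}^{G_n}\mathbf 1\big)\cong\bigoplus_{i=2}^{p_n}\mathbb Z/q_i,\qquad q_i=\prod_{\substack{1\le j\le n\\ \delta_j\ge i}}rj .$$

*Proof.* Here $C(UD)_n$ is $L$ on $R_n$.

(a) By (2), $L=rn-UD$ on $R_n$ and $L=rn-DU$ on $R_{n-1}$. By the Lemma, passing from $n-1$ to $n$ multiplies the first $\delta_n$ invariants of $\operatorname{coker}L$ by $rn$ and leaves the others unchanged. For $n=0$ the invariants are $(0,1,1,\dots)$. The formula follows, with the invariant $0$ giving the summand $\mathbb Z$.

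(b) This case is a specialization of the hypothesis, as in [AG]. Over $\mathbb Q$ the map $U$ is injective, because $DU=UD+r$ is positive definite. So (4) holds over $\mathbb Q$ and gives $N_n(t-rj)=\delta_j$ for $0\le j\le n$. These numbers sum to $p_n$, so $L$ is diagonalizable. The invariant factors of $t-L$ over $\mathbb Q[t]$ are therefore
$$\prod_{\substack{0\le j\le n\\ \delta_j\ge i}}(t-rj),\qquad 1\le i\le p_n.$$
By hypothesis $t-L$ has a Smith form over $\mathbb Z[t]$. Its entries divide a monic determinant, so they equal these products up to sign. Now set $t=0$. ∎

**Theorem 3** ([AG, Conjecture 5.7] for $r\ge2$). *Let $G_n=A\wr S_n$ with $r\ge2$. Let $1\le k\le n$ and $d=r^kn!/(n-k)!$. The Smith entries of $C(U^kD^k)_n$ are:*

- *$1$, with multiplicity $p_{n-k}$;*
- *$d$, with multiplicity $p_n-2p_{n-k}+p_{n-2k}$;*
- *$de$, as $e$ runs over the Smith entries of $C(D^kU^k)_{n-k}$ other than $1$.*

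Deleting the zero entry of each matrix gives the conjecture as stated for critical groups.

*Proof.* Both representations have dimension $[G_n:G_{n-k}]=d$. By Step 2, the two matrices are $d-U^kD^k$ on $R_n$ and $d-D^kU^k$ on $R_{n-k}$. By Theorem 1, the second has exactly $m'=p_{n-k}-p_{n-2k}$ Smith entries other than $1$. Since $\delta_j$ is nondecreasing, $m'\le m=p_n-p_{n-k}$. The Lemma multiplies these $m'$ invariants by $d$, turns the next $m-m'$ from $1$ into $d$, and leaves the rest equal to $1$. ∎

For $r=1$, Agarwal and Gaetz report a proof of their conjecture but do not print it. The Lemma still determines the first Smith form from the second, but the stated multiplicity of $d$ can fail. For $n=4$ and $k=2$,
$$C(D^2U^2)_2=\begin{pmatrix}5&-5\\-5&5\end{pmatrix}.$$
So $C(U^2D^2)_4$ has Smith entries $1,1,12,60,0$. Here $12$ occurs once, although $p_4-2p_2+p_0=2$.

## 4. Step 1 does not follow from the commutation relation

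We construct an $8$-differential poset in which $U$ is not injective modulo $2$. As in [DDSWY], we replace one rank of $Y^r$ and then extend.

Start with ranks $0,1,2$ of $Y^8$. Rank $1$ consists of atoms $1,\dots,8$. Rank $2$ consists of the $28$ pairs $\{i,j\}$, each covering $i$ and $j$, and $16$ further elements, two above each atom. Let $Z$ be the set of pairs other than $\{1,2\},\{3,4\},\{5,6\},\{7,8\}$.

Each atom is covered by six elements of $Z$ and by three other elements $x_1,x_2,x_3$. Choose disjoint perfect matchings $E_1,E_2,E_3$ of the complete graph on those six elements. For each atom, create $16$ elements of rank $3$, covering respectively:

- the set $\{x_1,x_2,x_3\}$;
- the nine sets $e\cup\{x_s\}$ with $e\in E_s$;
- the six edges that lie in no $E_s$.

Two distinct elements of rank $2$ now have one common upper cover if they share an atom, and none otherwise. Each element of $Z$ has $10$ upper covers, each of the other four pairs has $8$, and each of the remaining $16$ elements has $4$. Add two new upper covers above each of those four pairs and five above each of the $16$ elements, with every new element covering nothing else.

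Now (1) holds with $r=8$ in ranks $0,1,2$. Wagner's construction [St, §6; MR, §4.1] extends any finite graded poset with a minimum that satisfies (1) below its top rank to an $r$-differential poset. We obtain one with rank sizes $1,8,44,216,\dots$.

Every element of rank $3$ covers zero or two elements of $Z$. Hence $U\sum_{z\in Z}z\equiv0\pmod2$, and the cokernel of $U$ has torsion, contrary to [MR, Conjecture 2.4].

It follows that $L=24-UD$ in degree $3$ has rank at most $43$ modulo $2$. So it has fewer than $p_2=44$ Smith entries equal to $1$, and the count in Theorem 1 fails for this poset. If $UD+t$ had a Smith form over $\mathbb Z[t]$, the proof of Theorem 2(b), which uses only the poset, would give $216-172=44$ ones. So the Miller–Reiner conjecture [MR, Conjecture 1.1] also fails for this poset.

## References

[AG] A. Agarwal and C. Gaetz, *Differential posets and restriction in critical groups*, Algebr. Comb. 2 (2019), 1311–1327. Numbering follows arXiv:1710.08253.

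[BKR] G. Benkart, C. Klivans and V. Reiner, *Chip firing on Dynkin diagrams and McKay quivers*, Math. Z. 290 (2018), 615–648.

[CS] T. W. Cai and R. P. Stanley, *The Smith normal form of a matrix associated with Young's lattice*, Proc. Amer. Math. Soc. 143 (2015), 4695–4703.

[DDSWY] X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, *An explicit counterexample to Stanley's rankwise lower-bound conjecture for differential posets*, arXiv:2607.22988.

[Fl] H. Flanders, *Elementary divisors of $AB$ and $BA$*, Proc. Amer. Math. Soc. 2 (1951), 871–874.

[Ga] C. Gaetz, *Critical groups of group representations*, Linear Algebra Appl. 508 (2016), 91–99.

[Lo] D. Lorenzini, *Smith normal form and Laplacians*, J. Combin. Theory Ser. B 98 (2008), 1271–1300.

[MR] A. Miller and V. Reiner, *Differential posets and Smith normal forms*, Order 26 (2009), 197–228.

[Ok] S. Okada, *Wreath products by the symmetric groups and product posets of Young's lattices*, J. Combin. Theory Ser. A 55 (1990), 14–32.

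[Sh] S. W. A. Shah, *Smith normal form of matrices associated with differential posets*, Algebr. Comb. 7 (2024), 1887–1899.

[St] R. P. Stanley, *Differential posets*, J. Amer. Math. Soc. 1 (1988), 919–961.
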